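\documentclass[11pt]{article}
\usepackage{amsfonts,amsbsy,amsmath,amssymb}

\newcommand{\BE}{\begin{equation}}
\newcommand{\EE}{\end{equation}}
\newcommand{\msbar}{\overline{\rm MS}}
\newcommand{\eps}{\epsilon}
\newcommand{\Tr}{{\rm Tr}\,{\bf 1}}
\newcommand{\head}[1]{\vspace*{2mm}\noindent{\bf #1}:}
\newcommand{\proofof}{\vspace*{2mm}\noindent{\it Proof}. }
\newcommand{\done}{\hfill$\Box$\vspace*{2mm}}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{titlepage}

\vspace*{22mm}
\begin{center}
{\LARGE\bf Every prescription is a minimal subtraction,\\[1mm]
and ``maximum conformality''\\[2mm]
is ambiguous at every order}

\vspace{35mm}

{\bf Abstract:}
\end{center}

\begin{quote}
Stevenson has shown that, at next-to-leading order, the ``principle of maximum conformality'' (PMC) depends on
the renormalization prescription. Its defenders reply that the offending prescriptions are improper. I prove that,
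at fixed $n_f>0$, {\it every} prescription for the QCD couplant is minimal subtraction for exactly one trace
convention $\Tr=4f(\eps)$ and one rescaling of $\mu$. Within minimal subtraction the choice of $f$ can give any
values to the odd-order ``conformal coefficients.'' If $O(\eps)$ extra flavours are allowed, all the conformal
coefficients can be chosen freely. At every order $N$, and for every physical quantity, the PMC result depends on
the slope of $f$: its leading error grows as the $(N+1)$th power of that slope.
\end{quote}

\end{titlepage}

\setcounter{equation}{0}

The BLM \cite{BLM} and PMC \cite{BMW,PMCs} methods start from the series for a physical quantity,
\BE
\label{R}
{\cal R}=a(1+r_1a+r_2a^2+\ldots),\qquad a=\alpha_s/\pi .
\EE
They use the $n_f$ dependence to split each coefficient into ``conformal'' and ``non-conformal'' parts, and absorb
the latter into the scale. Stevenson \cite{S1,S2}, renewing the objection of Refs.~\cite{CelSte,Chyla}, has shown
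that the next-to-leading-order (NLO) result is altered by a change of prescription
\BE
\label{ap}
a'=a(1+v_1a+v_2a^2+\ldots)
\EE
whose $v_1$ is not proportional to $b=(33-2n_f)/6$. Following Celmaster and Gonsalves (CG) \cite{CG}, he noted
that such a $v_1$ arises when the trace of the unit Dirac matrix is allowed to depend on the dimension.

The reply \cite{Yan} is that only ``proper'' transformations, which amount to changes of scale, are admissible,
and that the others damage the colour structure. It also appeals to arguments for scheme independence to all
orders \cite{BMW,WSDB}. Other criticisms at higher orders concern the freedom in the PMC's own rules \cite{CM} or
the quality of the resulting series \cite{KM}. Two questions remain. Is there a distinguished class of
prescriptions to which the PMC could be confined? And what happens beyond NLO?

I answer both without leaving minimal subtraction. That a change of trace convention is {\it some} change of
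scheme is well known \cite{CG,Collins}. Theorem 1 is the converse, which I have not found in the literature:
together with a rescaling of $\mu$, it produces {\it all} changes of scheme. Theorem 2 finds the effect on the
conformal coefficients at every order, and Theorem 3 the effect on the PMC result itself.

Consider massless QCD in $d=4-\eps$ dimensions and write $n$ for $n_f$. All series are formal, so all statements
hold order by order. Unprimed quantities belong to $\msbar$ with $\Tr=4$. A prime marks another prescription and
never a derivative. The couplant obeys
\BE
\label{RG}
\mu\frac{da}{d\mu}=-a\,[\,\eps+B(a,n)\,],\qquad
B\equiv-\frac{\beta}{a}=b\,a+b_1a^2+b_2a^3+\ldots,
\EE
with $b_1=bc=(153-19n)/12$ and $b_k=bc_k$. I use three standard facts.
\begin{itemize}
\item[(a)] The coefficients of $a^k$ in $B$ and in ${\cal R}/a$ are polynomials in $n$ of degree at most $k$.
(The PMC needs this too, and I consider only such quantities ${\cal R}$.)
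\item[(b)] When ${\cal R}$ is calculated in $d$ dimensions and expanded in $a$, its poles in $\eps$ cancel
identically in $n$.
\item[(c)] A renormalized couplant is minimal, meaning that its counterterms are pure poles, if and only if its
$B$ is independent of $\eps$ \cite{tHooft}.
\end{itemize}

Now set $\Tr=4f(\eps)$, with $f=1+f_1\eps+f_2\eps^2+\ldots$. Each quark loop contains one trace, so the effect on
the bare diagrams is to replace $n$ by $nf(\eps)$.\footnote{Loops attached to external currents also acquire
factors of $f(\eps)$. These multiply separately finite flavour structures and disappear as $\eps\to0$.}
It is useful to allow also $g(\eps)=g_1\eps+g_2\eps^2+\ldots$ extra flavours, which are absent at $d=4$. Then $n$
is replaced by
\BE
\label{nu}
\nu=nf(\eps)+g(\eps)=n+\nu_1\eps+\nu_2\eps^2+\ldots .
\EE
The case $g=0$ is a pure trace convention. All these regularizations are gauge invariant, since they merely
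reweight whole quark loops, and none of them touches the colour algebra.

By (b), the usual counterterms with $n\to\nu$ make the modified theory finite, and at $\eps=0$ they reproduce the
$\msbar$ series. They therefore define the $\msbar$ couplant $a$, which now obeys Eq.~(\ref{RG}) with $B(a,\nu)$.
But they are no longer pure poles. The minimal couplant $a'$ of the modified theory also makes ${\cal R}$ finite,
so that
\BE
a'=F(a,\eps)=a\,[\,1+v_1(\eps)\,a+v_2(\eps)\,a^2+\ldots]
\EE
with no poles in the $v_k(\eps)$. With $\theta\equiv a\,\partial/\partial a$, fact (c) requires
\BE
\label{conj}
[\,\eps+B(a,\nu)\,]\;\theta F=F\,[\,\eps+B'(F)\,]
\EE
for some $B'$ independent of $\eps$. Writing $b_0\equiv b$, the coefficient of $a^{k+1}$ gives
\BE
\label{rec}
k\,\eps\,v_k(\eps)=b'_{k-1}-b_{k-1}(\nu)+P_k ,
\EE
where $P_k$ is a polynomial in lower-order coefficients. At $\eps=0$ this fixes $b'_{k-1}$. The right-hand side is
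then divisible by $\eps$, which fixes $v_k(\eps)$. Thus Eq.~(\ref{conj}) has exactly one
solution.\footnote{This is the Birkhoff decomposition of the couplant described by Connes and Kreimer \cite{CK}.}
The recursion preserves the degree bounds in (a), and at $\eps=0$ it yields a transformation of the form
(\ref{ap}). From $P_1=0$ and $P_2=2v_1(\eps)[b'-b(\nu)]$ one finds $b'=b$, $b_1'=b_1$ and
\BE
\label{v12}
v_1=\frac{\nu_1}{3},\qquad v_2=\frac{\nu_1^2}{9}+\frac{19\,\nu_1}{24}.
\EE
The first of these is the NLO result of Ref.~\cite{S2}, where $f_1$ is called $-\sigma$.

\head{Theorem 1} {\it Fix $n$ with $0<n<33/2$, and take $g=0$. Then, for $k\geq1$,}
\BE
\label{ck}
c'_{k+1}=(-1)^{k+1}\,\frac{n(15+38n)\,b^{\,k-2}}{72\,(k+1)}\,f_k
+\big(\mbox{\it a polynomial in }f_1,\ldots,f_{k-1}\big).
\EE
{\it For any couplant $\hat a=a(1+\hat v_1a+\hat v_2a^2+\ldots)$ there is exactly one series $f$ and one number
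$\kappa$ such that $\hat a(\mu)=a'(e^\kappa\mu)$.}

\vspace*{2mm}
The factor $e^\kappa$ just weights each loop by $e^{\kappa\eps}$, as in passing from MS to $\msbar$. So $\hat a$
is literally a minimal-subtraction couplant.

\proofof Let $a_*=-\eps/b+\ldots$ be the series that solves $\eps+B(a,n)=0$, and define the critical exponent
\BE
\label{omega}
\omega(\eps,n)\equiv-\theta B\big|_{a_*}=\eps-\sum_{k\ge1}k\,b_k\,a_*^{k+1}
=\eps-\frac{c}{b}\,\eps^2+\frac{2(c_2-c^2)}{b^2}\,\eps^3+\ldots .
\EE
The coefficient of $\eps^{k+1}$ is $(-1)^kk\,c_k/b^k$ plus a polynomial in $1/b$ and the lower $c_j$'s. Define
$\omega'(\eps)$ from $B'$ in the same way.

Equation (\ref{conj}) shows that $F$ carries the zero of $\eps+B(a,\nu)$ to the zero of $\eps+B'$. Apply $\theta$
to that equation, evaluate it at the zero, and cancel the common factor $\theta F$. The result is
\BE
\label{master}
\omega'(\eps)=\omega\big(\eps,\,nf(\eps)\big).
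\EE
The first term of Eq.~(\ref{omega}) does not depend on $n$. Hence $f_k$ first enters the right-hand side of
Eq.~(\ref{master}) at order $\eps^{k+2}$, where it appears linearly with coefficient
\BE
\label{nondeg}
-n\,\frac{d}{dn}\Big(\frac{c}{b}\Big)=\frac{3n(15+38n)}{(33-2n)^3}=\frac{n(15+38n)}{72\,b^3}.
\EE
On the left-hand side that order contains $(-1)^{k+1}(k+1)\,c'_{k+1}/b^{k+1}$ and lower $c_j'$'s. Induction on
$k$ gives Eq.~(\ref{ck}).

The coefficient (\ref{nondeg}) is not zero, so the equations $c'_{k+1}=\hat c_{k+1}$ determine $f_1,f_2,\ldots$
uniquely, one after another. A rescaling of $\mu$ leaves the $\beta$ function alone and changes $v_1$ to
$nf_1/3-b\kappa$. Exactly one $\kappa$ makes this equal to $\hat v_1$.

The couplants $\hat a(\mu)$ and $a'(e^\kappa\mu)$ now have the same $\beta$ function and the same $v_1$. If they
first differed by a term $u\,a^{k+1}$ with $k\ge2$, their $c_k$'s would differ by $(k-1)u$. So they are equal.
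\done

The proof also gives the new prescription in closed form. Along the curve $\eps=-B'(a')$ one has
$d\eps=\omega'\,da'/a'$. The new $\beta$ function is therefore given parametrically by
\BE
\beta'(a')=\eps\,a',\qquad
a'=-\frac{\eps}{b}\,\exp\int_0^\eps\!dx\left[\frac{1}{\omega(x,nf(x))}-\frac1x\right],
\EE
and the CG relation \cite{CG,S2} supplies $\ln(\tilde\Lambda'/\tilde\Lambda)=nf_1/(3b)$.

Thus the Taylor coefficients of $\Tr$ are the scheme parameters $c_2,c_3,\ldots$ of Ref.~\cite{OPT} in other
coordinates. Landau-gauge momentum subtraction, every effective charge, and the scheme whose $\beta$ function
stops at two loops are all minimal subtractions. No prescription can be called improper without rejecting a
gauge-invariant minimal subtraction.\footnote{The same proof works in any one-coupling gauge theory with $b\neq0$
and $n\,d(c/b)/dn\neq0$. That includes QED, where $c/b\propto1/n$. The second condition is necessary, since without
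it $c_2'=c_2$ for every $f$.}

I make no claim that the series $f$ converges, and at any finite order a polynomial will do. Nor does it help to
insist on the true spinor dimension in integer dimensions. The function
\BE
4f(\eps)=2^{d/2}\,[\,1+P(\eps)\sin\pi\eps\,]
\EE
equals $2^{d/2}$ at every even $d$, and the polynomial $P$ can be chosen to give any $f_1,\ldots,f_N$.

I now turn to the PMC. From here on $n$ is a variable, and $f$ and $g$ are independent of it. Take $\mu=Q$, the
physical scale, and let $D=\beta\,\partial/\partial a=-B\,\theta$. The ``degeneracy relations'' (Eq.~(20) and
Sect.~III\,B of Ref.~\cite{BMW}) amount to writing
\BE
\label{dec}
{\cal R}=\sum_{i,j\ge0}\frac{r_{ij}}{j!}\,D^j a^{i+1},\qquad r_{ij}\ \mbox{independent of }n .
\EE
This decomposition exists and is unique. Indeed $D^ja^{i+1}$ begins with a non-zero multiple of $b^ja^{i+j+1}$,
and $1,b,\ldots,b^k$ form a basis for the polynomials in $n$ of degree at most $k$. The conformal coefficients are
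$C_i\equiv r_{i0}$, with $C_0=1$, and the conformal series is $C(a)=\sum_i C_i\,a^{i+1}$.

PMC practice holds some factors of $n_f$ fixed (the $n_f^B$ terms of Ref.~\cite{S2}). Any such choice may be made
in the $\msbar$ series; those factors are then simply constants. The $n$ dependence of $F$ comes entirely from the
coupling's counterterms. By the PMC's own criterion it is of the kind to be absorbed, and I treat it
so.\footnote{Stevenson \cite{S2} makes this point at NLO. Holding that $n$ fixed would not restore invariance,
since $C_1$ would then shift by $-\nu_1/3$.}

The equation $B/a=0$ has a unique series solution $n=n_*(a)=33/2+O(a)$. On this curve
\BE
\label{curve}
b=-h\,a+O(a^2),\qquad h\equiv b_1\big|_{n=33/2}=-\frac{107}{8}.
\EE
Every term of Eq.~(\ref{dec}) with $j\ge1$ has a factor $B$, and so $C(a)={\cal R}(a,n_*(a))$. This identification
of BLM coefficients with Banks--Zaks coefficients is due to Brodsky, Gardi, Grunberg and Rathsman \cite{BGGR}. At
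$\eps=0$, Eq.~(\ref{conj}) shows that $F$ carries the curve $B=0$ to the curve $B'=0$. Therefore
\BE
\label{Phi}
C'(\Phi(a))=C(a),\qquad \Phi(a)\equiv F(a,0)\big|_{n=n_*(a)} .
\EE
To state the next result, write
\BE
\nu_k=p_k+q_k\,b,\qquad p_k=\tfrac{33}{2}f_k+g_k,\qquad q_k=-3f_k ,
\EE
and list these parameters in the order $p_1,q_1,p_2,q_2,\ldots$.

\head{Theorem 2} {\it For any ${\cal R}$ and $k\ge1$, with $\gamma_k=h^{k-1}\big/\binom{2k-1}{k}$,}
\BE
\label{Ck}
\begin{split}
C'_{2k-1}&=-\tfrac13\,\gamma_k\,p_k+(\mbox{\it a polynomial in earlier parameters}),\\
C'_{2k}&=\tfrac13\,h\,\gamma_k\,q_k+(\mbox{\it a polynomial in earlier parameters}).
\end{split}
\EE
{\it Every real sequence $C_1',C_2',C_3',\ldots$ arises from exactly one pair $(f,g)$. With $g=0$, every real
sequence $C_1',C_3',C_5',\ldots$ arises from exactly one $f$.}

\proofof By Eq.~(\ref{rec}) each coefficient of $F$ is a polynomial in finitely many parameters. Let a dot denote
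the derivative with respect to $p_k$ or $q_k$ at fixed $a$, $n$ and $\eps$, taken at arbitrary values of all the
parameters. Then $\dot\nu=\dot\nu_k\,\eps^k$, with $\dot\nu_k=1$ or $b$, respectively.

With $w=\ln(F/a)$, Eq.~(\ref{conj}) reads $[\eps+B(a,\nu)](1+\theta w)=\eps+B'(F)$. Differentiate this, and then
use $x=F$ as the variable, so that $\theta=(1+\theta w)\,x\partial_x$. One obtains
\BE
(\eps+B')\,x\partial_x\dot w-\dot w\;x\partial_xB'=\dot B'-S,\qquad
S\equiv(1+\theta w)\,\dot\nu\;\partial_\nu B(a,\nu).
\EE
Since $\partial_\nu B=-a/3+O(a^2)$, the source has the form
\BE
\label{S}
S=\sum_{m\ge k}S_m(x)\,\eps^m,\qquad S_m=\dot\nu_k\,O(x),\qquad S_k=\dot\nu_k\Big[-\frac x3+O(x^2)\Big].
\EE
Because $\dot w$ vanishes at $x=0$, the solution at $x=a'$ is
\BE
\label{wdot}
\dot w=[\,\eps+B'(a')\,]\int_0^{a'}\frac{dx}{x}\;\frac{\dot B'(x)-S}{[\,\eps+B'(x)\,]^2},
\EE
where the denominator is expanded in powers of $B'/\eps$.

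We need the coefficient of $\eps^0$. The term in $\dot B'$ has only negative powers of $\eps$ and does not
contribute. Having taken that coefficient, put $n=n_*(a)$, so that $B'(a')=0$ and $a'=\Phi(a)$. The coefficient of
$1/\eps$ in $\eps^m/(\eps+B')^2$ is $m(-B')^{m-1}$, which leaves the exact formula
\BE
\label{Phidot}
\frac{\dot\Phi}{\Phi}=-\sum_{m\ge k}m\int_0^{a'}\frac{dx}{x}\;S_m(x)\,[-B'(x)]^{m-1}.
\EE
By Eq.~(\ref{curve}), $-B'(x)=h\,x(a'-x)$ up to terms of degree three or more in $x$ and $a'$. The $m$th term is
thus $\dot\nu_k\,O(a'^{\,2m-1})$, and the leading contribution comes from $m=k$:
\BE
\frac{k}{3}\,\dot\nu_k\,h^{k-1}\int_0^{a'}[\,x(a'-x)\,]^{k-1}dx=\tfrac13\,\gamma_k\,\dot\nu_k\,a'^{\,2k-1}.
\EE
Differentiating Eq.~(\ref{Phi}) now gives, at fixed $a'$,
\BE
\dot C'(a')=-\dot\Phi\,\frac{dC'}{da'}=-\tfrac13\,\gamma_k\,\dot\nu_k\,a'^{\,2k}\,[\,1+O(a')\,].
\EE
Here $\dot\nu_k=1$ for $p_k$, and $\dot\nu_k=-ha'+O(a'^2)$ for $q_k$. So $p_k$ first affects $C'_{2k-1}$ and $q_k$
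first affects $C'_{2k}$, with the constant slopes stated in Eq.~(\ref{Ck}).

No $\gamma_k$ vanishes, so Eqs.~(\ref{Ck}) can be solved uniquely, one after another. If $g=0$, then $C'_{2k-1}$
is $-\frac{11}{2}\gamma_kf_k$ plus a polynomial in $f_1,\ldots,f_{k-1}$, and the same argument applies.
\done

The conformal series of a single quantity therefore says nothing about that quantity. For example, there is a
minimal subtraction in which $C'(a')=a'$ exactly. Even the demand $v_1\propto b$ only sets $p_1=0$. It protects
$C_1$, and leaves $C_2,C_3,\ldots$ completely free.

The theorem also identifies what does survive. For two quantities the composition $C_{\rm I}\circ C_{\rm II}^{-1}$
is unchanged, because $\Phi$ cancels. These compositions are the conformal parts of the known commensurate scale
relations \cite{BGGR,BL}. They are the {\it only} invariants that can be built from conformal series, since one
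may always choose $(f,g)$ so that $C'_{\rm II}(a')=a'$.

It remains to exclude the possibility that the PMC scales compensate for the changes in the $C_i$. At order $N\ge1$
(NLO being $N=1$) the PMC result is
\BE
\label{PMC}
{\cal R}^{(N)}=\sum_{i=0}^NC_i\,a(Q_i)^{i+1}.
\EE
In the single-scale version \cite{PMCs} all the $Q_i$ are equal, and they are fixed by requiring
${\cal R}^{(N)}={\cal R}$ through order $a^{N+1}$. In the multi-scale version \cite{BMW} each $Q_i$ with $i<N$ is
fixed by requiring
\BE
C_i\,a(Q_i)^{i+1}=\sum_j\frac{r_{ij}}{j!}\,D^ja^{i+1}
\EE
through that order, and I take $Q_N=Q_{N-1}$. In both versions $\ln(Q_i/Q)$ is a polynomial in $a(Q)$, kept to the
degree that these conditions determine. Solving for its coefficients involves division only by $b$ and, in the
multi-scale case, by $C_i$. The $\beta$ function is kept at least through $c_N$, and $\tilde\Lambda$ is converted
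between prescriptions by the CG relation. The leading error $K_N$ is defined by
\BE
{\cal R}^{(N)}={\cal R}+K_N\,{\cal R}^{N+2}+O({\cal R}^{N+3}).
\EE
If the PMC were independent of prescription, $K_N$ would be too.

\head{Theorem 3} {\it Take $g=0$ and $f_1=s$, with $f_2,f_3,\ldots$ fixed. For every $N\ge1$, every ${\cal R}$ and
every $n$ with $0\le n<33/2$, in both versions of the PMC, $K_N$ is a rational function of $s$, and}
\BE
\label{KN}
K_N=-\Big(-\frac{11}{2}\,s\Big)^{N+1}+O(|s|^N)\qquad\mbox{\it as }|s|\to\infty .
\EE
{\it In particular, $K_N$ is unbounded and is not constant on any interval of $s$.}

\proofof Suppose first that the full $\beta$ function is used. Introduce $z=sa$, $z'=sa'$, $\eta=s\eps$ and
$\rho=s{\cal R}$. Equation (\ref{conj}) keeps its form in these variables, with $B$ replaced by
\BE
sB=b(\nu)\,z+\frac{b_1(\nu)}{s}\,z^2+\ldots,\qquad \nu=n\Big(1+\eta+\frac{f_2}{s^2}\,\eta^2+\ldots\Big).
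\EE
Every coefficient here is a polynomial in $1/s$. By Eq.~(\ref{rec}) the same is true of the coefficients of $sF$
and $sB'$. It is then true of $\rho$ as a series in $z'$, and of each $r'_{ij}/s^{i+j}$.

The equations for the scales also keep their form, if $\ln(Q_i/Q)$ is divided by $s$. It follows that
$K_N/s^{N+1}$ is a rational function of $1/s$. It is regular at $1/s=0$ provided that no $C_i'/s^i$ vanishes there,
and its value there is found by putting $1/s=0$ from the start.

In that limit $\rho=z$ and $sB=(b-n\eta/3)z$. Substitution shows that Eq.~(\ref{conj}) is solved by
\BE
\frac1{z'}=\frac1z-\frac n3,\qquad sB'=b\,z'.
\EE
Since $n/3=\frac{11}{2}-b$, we have
\BE
\rho=\frac{y}{1+\frac{11}{2}y},\qquad \frac1y\equiv\frac1{z'}-b .
\EE
The running is now of one-loop form, and $y$ is the value of $z'$ at $s^{-1}\ln(\mu/Q)=-1$. By Taylor's theorem
and the uniqueness of Eq.~(\ref{dec}),
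\BE
r'_{ij}/s^{i+j}\;\to\;(-\tfrac{11}{2})^i\,(-1)^j .
\EE
So no $C_i'/s^i$ vanishes, and in both versions the equations for the scales are solved by
$s^{-1}\ln(Q_i/Q)=-1$. The limit of $s{\cal R}^{(N)}$ is
\BE
\sum_{i=0}^N(-\tfrac{11}{2})^i\,y^{i+1}=\rho\,\big[\,1-(-\tfrac{11}{2}\,y)^{N+1}\big].
\EE
As $y=\rho+O(\rho^2)$, this gives Eq.~(\ref{KN}).

Finally, truncating the $\beta$ function after $c'_M$, at fixed $\tilde\Lambda'$, changes the couplant by
$-c'_{M+1}a'^{\,M+2}/M+\ldots$. That has no effect on $K_N$ if $M>N$, and adds $-c'_{N+1}/N$ to it if $M=N$. The
limit $sB'\to bz'$ shows that $c'_{N+1}=O(|s|^N)$, so Eq.~(\ref{KN}) stands.
\done

For comparison, a plain truncation of Eq.~(\ref{R}) at an arbitrary scale $\mu$ has the leading error
$-[\,b\ln(\mu/Q)\,]^{N+1}$ plus lower powers of the logarithm. At every order, then, the PMC has exchanged the
arbitrary number $b\ln(\mu/Q)$ for the arbitrary number $-\frac{11}{2}f_1$.\footnote{If the undetermined last scale
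of the multi-scale version is set to $Q$, the last term in the limit has $z'=y/(1+by)$ in place of $y$. The leading
term of Eq.~(\ref{KN}) is then multiplied by $1-2(N+1)b/11$, which is non-zero for all $n\le6$.}
The theorem includes $n=0$. The PMC result for pure gluodynamics depends on the trace of the unit Dirac matrix,
although no diagram of that theory contains one.

Why do the all-orders arguments of Refs.~\cite{BMW,WSDB} miss this? They keep the conformal coefficients of the
starting prescription and vary a parameter that only displaces the scale. Such a displacement is generated by
$\beta$, which vanishes on the curve $n=n_*(a)$, and so it has $\Phi(a)=a$. By Theorem 2, the only regularization
of the form (\ref{nu}) with that property is the usual one, $f=1$ and $g=0$.

There is one further defence. The Appendix of Ref.~\cite{Yan} counts the whole of $v_1$ as non-conformal, whatever
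its $n_f$ dependence. That rule returns the $C_1$ of the prescription from which $v_1$ is measured, so it needs a
reference prescription. Asking for minimal subtraction, gauge invariance and the usual colour algebra does not
supply one. Two people with different conventions for $\Tr$ would both meet those conditions, and would quote
different conformal coefficients. One can of course decree that $\Tr=4$. That gives a definite recipe, which may
even be numerically useful, but by Theorem 1 the decree is exactly a choice of $c_2,c_3,\ldots$.

None of this relies on the merits of any rival method of choosing a scheme. It uses only facts (a)--(c) and the
PMC's own rules.

\section*{Addendum: Worked Examples}

\renewcommand{\theequation}{A.\arabic{equation}}
\setcounter{equation}{0}

The first cases of Theorems 1 and 2 can be checked directly. At $k=3$, Eq.~(\ref{rec}) is
\BE
3\eps\,v_3(\eps)=b_2'-b_2(\nu)+[\,2b-3b(\nu)\,]\,v_2(\eps)+b\,v_1(\eps)^2+[\,3b_1-2b_1(\nu)\,]\,v_1(\eps).
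\EE
Here $v_1(\eps)$ and $v_2(\eps)$ are given by Eq.~(\ref{v12}) with $\nu_1$ replaced by $(\nu-n)/\eps$. The terms of
order $\eps^0$ and $\eps^1$ yield
\BE
\label{c2}
c_2'=c_2+\frac{15+38n}{144\,b}\,\nu_1,\qquad
\frac{\partial v_3}{\partial\nu_2}=-\frac{15+38n}{432}.
\EE
Since $c_3'$ contains $2v_3$, both agree with Eq.~(\ref{ck}). At $n=33/2$ the second equals $h/9=\gamma_2/3$, in
agreement with Eq.~(\ref{Ck}). From Eqs.~(\ref{v12}), (\ref{curve}) and (\ref{Phi}),
\BE
\label{C12}
C_1'=C_1-\frac{p_1}{3},\qquad
C_2'=C_2-\frac23\,p_1C_1+\frac{p_1^2}{9}-\frac{19}{24}\,p_1-\frac{107}{24}\,q_1 .
\EE

\head{Example (i)} $\Tr=d$ or $\Tr=2^{d/2}$.

These are the two conventions mentioned by CG. With $g=0$, Eq.~(\ref{C12}) becomes
\BE
C_1'=C_1-\tfrac{11}{2}f_1,\qquad C_2'=C_2-11f_1C_1+\tfrac{121}{4}f_1^2+\tfrac{5}{16}f_1 .
\EE
Take the case on which Refs.~\cite{S2,Yan} agree: ${\cal R}_{e^+e^-}$ with $n=2$ and
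$Q/\tilde\Lambda_{\msbar}=5$. There $C_1=2.29861$, $Q_0=1.11901\,Q$ and $c=115/58$. In the new prescription
$Q_0'=Q_0e^{-f_1}$, so the NLO couplant $a'\equiv a'(Q_0')$ is the root of
\BE
\frac1{a'}+c\ln\frac{ca'}{1+ca'}=b\ln\frac{Q_0'}{\tilde\Lambda'}=8.3224-\tfrac{11}{2}f_1 .
\EE
The PMC result is ${\cal R}^{(1)}=a'(1+C_1'a')$, and the values are
\begin{center}
\begin{tabular}{cccccc}
$\Tr$ & $f_1$ & $C_1'$ & $C_2'-C_2$ & $a'$ & ${\cal R}^{(1)}$\\ \hline
$4$ & $0$ & $2.299$ & $0$ & $0.0818$ & $0.0972$\\
$d$ & $-\frac14$ & $3.674$ & $8.13$ & $0.0724$ & $0.0917$\\
$2^{d/2}$ & $-\frac12\ln2$ & $4.205$ & $12.29$ & $0.0694$ & $0.0896$
\end{tabular}
\end{center}
The plain $\msbar$ result with $\mu=Q$ is $0.0993$ \cite{S2}. Either change of trace convention moves the answer
more than twice as far as the PMC itself did.

\head{Example (ii)} $\nu=n+q_1b\,\eps$.

This minimal subtraction has $v_1=q_1b/3$, so it meets the demand that $v_1$ be proportional to $b$. It leaves
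$C_1$ unchanged, but $C_2'=C_2-\frac{107}{24}q_1$ can be anything.

\head{Example (iii)} Removing the three-loop term of the $\beta$ function.

In $\msbar$ one has $b_2=(77139-15099n+325n^2)/1728$ \cite{TVZ}. By Eq.~(\ref{c2}), minimal subtraction gives
$c_2'=0$ when
\BE
f_1=-\frac{77139-15099n+325n^2}{12\,n\,(15+38n)} .
\EE
For five flavours this is $f_1=-9769/12300\approx-0.79$, of the same order as the values in Example (i). The higher
$f_k$ can then be chosen, by Eq.~(\ref{ck}), to remove $c_3',c_4',\ldots$ in turn.

\end{document}
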